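\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ver}{ver}

\begin{document}

\title{The size of the convex layers of the integer grid and the Stern-Brocot tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convex layers of the quadrant $\N^2$, obtained by repeatedly deleting the vertices of the convex hull. We show that the slopes of the $n$-th layer are governed by the fractions $a/b$ with $ab\le\sqrt{\zeta(2)n/\zeta(3)}$, which form the subtree of the Stern-Brocot tree visited by a closed horocycle on the modular surface. It follows that every layer has $\Theta(\sqrt n\log n)$ vertices, as expected by Eppstein, Har-Peled and Nivasch, whose lower bound was of order $\log n$. Using an extension of a Poincar\'e map for the horocycle flow, we find the exact asymptotics for almost every $n$. We also prove that each layer in the bulk of the $n\times n$ grid has $\Theta(n^{2/3})$ vertices.
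\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The convex layers of a planar set of points are obtained by deleting the vertices of its convex hull and repeating the operation on what is left. They have long been used in statistics to order multivariate data (\cite{barnett}). On the integer grid they lead to arithmetic questions. S. Har-Peled and B. Lidick\'y proved that the $n\times n$ grid has $\Theta(n^{4/3})$ layers (\cite{HL}), and S. Yan has recently found the order of magnitude in all dimensions (\cite{yan}). D. Eppstein, S. Har-Peled and G. Nivasch conjectured that the layers of a fine grid follow the affine curve-shortening flow (\cite{EHN}), and G. Rote, M. R\"uber and M. Saghafian proved this for parabolas with vertical axis (\cite{RRS}). For random points the limit shape is due to J. Calder and C. Smart (\cite{CS}), who also proposed a formula for the number of points on a given layer.

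A limit shape describes the joint effect of a great many layers, and does not determine the size of a single one. The test case studied in \cite{EHN} is the quadrant $\N^2$, with $\N=\{0,1,2,\dots\}$. Let $\ver(n)$ be the number of vertices of the convex hull after $n$ steps. It is shown in \cite[Theorem 5]{EHN} that the first $n$ steps delete $\Theta(n^{3/2}\log n)$ points, and that
\[
\log n\ll \ver(n)\ll \sqrt n\,\log n .
\]
The authors expect the upper bound to give the right order, and suggest that $\ver(n)/(\sqrt n\log n)$ may even converge. We know of no later improvement of these bounds.

In this paper we prove the first of these statements for every $n$, and the second for almost every $n$. Let
\begin{equation}\label{constants}
\theta:=\frac{2\zeta(3)}{3}=0.801\ldots,\qquad c_*:=\frac{\sqrt\theta}{\pi}=0.284\ldots,\qquad r(n):=\sqrt{\frac{\zeta(2)}{\zeta(3)}\,n}\,.
\end{equation}
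We show that all the limit points of $\ver(n)/(\sqrt n\log n)$ lie in $[c_*/2,\,c_*/\theta]$ (Theorem \ref{thm:every}). Moreover, for each $\delta>0$, the integers $n$ at which this ratio differs from $c_*$ by more than $\delta$ have zero Banach density (Theorem \ref{thm:almost}). We do not prove convergence along all the integers.

The idea comes from the work of C. Bonanno, A. Del Vigna and S. Isola on the horocycle flow (\cite{BDI}). They call $ab$ the \emph{energy} of the fraction $a/b$. They identify a periodic orbit of their Poincar\'e map with the subtree of the Stern-Brocot tree where the energy is below a threshold, and obtain its length and its distribution by counting coprime pairs. We find the same subtrees in the convex layers of the quadrant. In Section \ref{sec:slopes} we prove that, when $a$ and $b$ are large, an edge of slope $-a/b$ first appears at the time when $r(n)$ reaches the energy $ab$ (Theorem \ref{thm:slopes}). The order $\sqrt n\log n$ is thus the order $r\log r$ of the period of a closed horocycle.

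The main tool is a comparison principle, proved in Section \ref{sec:comparison}. It is a lattice analogue of Sturm's principle that the number of crossings of two solutions of a parabolic equation does not increase (see \cite{angenent}). It shows that the length with which an edge of given slope is created can never drop by more than one unit (Theorem \ref{thm:monotone}). This turns information on long time averages into information on each layer.

In Section \ref{sec:extension} we show that the passage from one vertex of a layer to the next is described by an extension of the Boca-Cobeli-Zaharescu map, the Poincar\'e map for the horocycle flow of \cite{AC}. The ergodicity of this extension gives the constant $c_*$. In Section \ref{sec:bounded} we use the quadrant as a comparison object for arbitrary bounded convex regions, and obtain the order of the size of each layer in the bulk (Theorem \ref{thm:bounded}).

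The closest earlier work is \cite{RRS}, where special periodic evolutions are constructed. In Section \ref{sec:relations} we explain what we owe to it, and why these evolutions are an obstacle to proving convergence for every $n$. The notation and the known facts that we use are in Sections \ref{sec:trees} and \ref{sec:prelim}.

\section{Subtrees of bounded energy of the Stern-Brocot tree}\label{sec:trees}

Fractions $v=a/b\in\Q^+$ are always in lowest terms. Following \cite{BDI} we set $\xi(v):=ab$, and we let
\[
\EE_r:=\{v\in\Q^+ : \xi(v)\le r\}.
\]
By \cite[Theorem 5.8]{BDI}, these are the first coordinates of the points of the periodic orbit associated to the closed horocycle of length $2r$. The proof of \cite[Proposition 5.10]{BDI} gives
\begin{equation}\label{count}
\#\EE_r=\frac{6}{\pi^2}\,r\log r+O(r),\qquad\text{so that}\qquad \#\EE_{r(n)}\sim\frac{c_*}{\theta}\,\sqrt n\,\log n .
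\end{equation}
Two fractions $v=a/b<v'=a'/b'$ form a \emph{Farey pair} if $a'b-ab'=1$. Their mediant $v\oplus v'=(a+a')/(b+b')$ has the least energy among the fractions strictly between them, and
\begin{equation}\label{superadd}
\sqrt{\xi(v\oplus v')}\ge\sqrt{\xi(v)}+\sqrt{\xi(v')} .
\end{equation}
Hence $\EE_r$ is a subtree of the Stern-Brocot tree. Two of its elements are consecutive in increasing order if and only if they form a Farey pair whose mediant is not in $\EE_r$.

Let $\Omega:=\{(\alpha,\beta)\in(0,1]^2:\alpha+\beta>1\}$, with the probability measure $2\,d\alpha\,d\beta$. The map
\[
V(\alpha,\beta):=\Big(\beta,\,-\alpha+\Big\lfloor\frac{1+\alpha}{\beta}\Big\rfloor\beta\Big)
\]
was introduced in \cite{BCZ}. J. Athreya and Y. Cheung proved in \cite{AC} that it is a Poincar\'e map for the horocycle flow, and that it preserves this measure and is ergodic. We use their description of its orbits in the following form. Suppose that $\alpha/\beta\notin\Q$, and let $\lambda(p,q):=p\alpha+q\beta$. List in angular order as $(e_i)_{i\in\Z}$ the primitive vectors of $\Z^2$ with $0<\lambda\le1$, so that $e_0=(1,0)$ and $e_1=(0,1)$. Then each pair $e_i,e_{i+1}$ is a basis of $\Z^2$, and
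\begin{equation}\label{bcz}
(\lambda(e_i),\lambda(e_{i+1}))=V^i(\alpha,\beta).
\end{equation}
The cones spanned by these pairs cover the half-plane $\{\lambda>0\}$, and $\inf_i\lambda(e_i)=0$.

For $v\in\EE_r$ with successor $v'$ we set
\[
\omega_r(v):=\Big(\sqrt{\xi(v)/r},\ \sqrt{\xi(v')/r}\Big),
\]
with an arbitrary value for the largest element of $\EE_r$. The next lemma is in the spirit of \cite[Theorem 5.11]{BDI}, and is proved in Appendix \ref{app:proof}.

\begin{lem}\label{lem:equid}
Let $v=a/b$ be uniformly distributed in $\EE_r$. As $r\to\infty$, the law of $\omega_r(v)$ converges to $2\,d\alpha\,d\beta$ on $\Omega$, and $\min(a,b)\to\infty$ in probability.
\end{lem}

\section{Preliminaries on convex layers}\label{sec:prelim}

For $A\subset\Z^2$ let $PA$ be the set of points of $A$ which are not extreme points of $\conv A$. The operator $P$ preserves inclusions, and commutes with integer translations and with $GL(2,\Z)$. We set $G_n:=P^n(\N^2)$, so that $G_n+\N^2\subset G_n$. The boundary of $\conv G_n$ consists of two half-lines on the axes and of a polygonal line from $(n,0)$ to $(0,n)$, which has $\ver(n)$ vertices.

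\subsection{Faces and support functions}
For $v=a/b\in\Q^+$ let $h_n(v)$ be the minimum of $ax+by$ on $G_n$. We call the set where it is attained the \emph{face of slope $v$}, dropping the sign of the slope, and denote its cardinality by $m_n(v)+1$. The face is an edge when $m_n(v)\ge1$, and its edge vector is $m_n(v)(-b,a)$. Hence
\begin{equation}\label{edges}
\ver(n)=1+\#\{v: m_n(v)\ge1\},\qquad \sum_v m_n(v)\,a=\sum_v m_n(v)\,b=n .
\end{equation}
Set $\rho_v:=\sqrt{ab}$, $s_v:=\frac12\log(a/b)$ and $H_n(s):=\min_{G_n}(e^sx+e^{-s}y)$. This minimum is attained at the vertex with $x=\sum_{s_v>s}m_n(v)b$ and $y=\sum_{s_v\le s}m_n(v)a$. Therefore
\begin{equation}\label{green}
h_n(v)=\rho_vH_n(s_v),\qquad H_n(s)=\sum_v m_n(v)\,\rho_v\,e^{-|s-s_v|}.
\end{equation}
By \cite[Theorem 5]{EHN}, the first $n$ steps delete $O(n^{3/2}/x)$ points from the column of abscissa $x\ge1$. It follows that
\begin{equation}\label{upper}
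H_n(s)\ll n^{3/4}\qquad\text{for all $s\in\R$.}
\end{equation}
Indeed, if $e^{|s|}\le n^{1/4}$ we test the minimum at a point with $x\asymp e^{-s}n^{3/4}$ and $y\asymp e^sn^{3/4}$, and otherwise at $(0,n)$ or $(n,0)$.

\subsection{The evolution of one face}
As in \cite{HL,EHN} we follow one slope $v$ at a time. For an integer $i\ge1$ let
\[
T_i(v):=\min\{n: h_n(v)\ge i\},\qquad N_i(v):=\#\{(x,y)\in G_{T_i(v)}: ax+by=i\}.
\]
The value $N_i=0$ means that the face skips the line $ax+by=i$. Otherwise the face enters this line at time $T_i$ with $N_i$ points, and loses its end points at each step. So
\begin{equation}\label{stay}
T_{i+1}-T_i=\lceil N_i/2\rceil ,
\end{equation}
and the mean of the values $m_n=N_i-1,\,N_i-3,\dots$ taken during this stay is $\lfloor N_i/2\rfloor$. For $n\ge1$ we define
\[
k_n(v):=\lfloor N_i(v)/2\rfloor\qquad\text{with $i=h_n(v)$.}
\]
An interval of times $I$ contains at most two incomplete stays. Thus
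\begin{equation}\label{m-k}
m_n\le2k_n,\qquad \Big|\sum_{n\in I}(m_n-k_n)\Big|\le2\max_{n\in I}k_n(k_n+1).
\end{equation}

\section{A comparison principle for convex layers}\label{sec:comparison}

A non-empty set $A\subset\Z^2$ is \emph{admissible} if it is the set of integer points of a rational polyhedron containing no line, and $A+(0,1)\subset A$. Then $\conv A$ is the epigraph of a piecewise linear convex function, and
\begin{equation}\label{above}
\text{an integer point lying strictly above a point of $\conv A$ belongs to $PA$.}
\end{equation}
A \emph{truncation} of $A$ is the set of its points with abscissa in a given interval, possibly $\R$, provided this set is not empty. Truncations and the operator $P$ preserve admissibility. We say that a point lies \emph{between} two others if its abscissa is strictly between theirs.

\begin{lem}\label{lem:jump}
Let $A,B$ be admissible and let $p\in PA\setminus PB$. There exists $p'\in A\setminus B$ such that no point of $B\setminus PA$ has its abscissa in the closed interval bounded by the abscissae of $p$ and $p'$.
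\end{lem}

\begin{proof}
The point $p$ is either outside $\conv B$ or a vertex of it. So there is a non-vertical line through $p$ which has all of $B\setminus\{p\}$ strictly above it. Since $p$ is a convex combination of other points of $A$, some $p'\in A\setminus\{p\}$ lies on or below this line, and $p'\notin B$. Let $q\in B$ have its abscissa in the interval of the statement. Then either $q=p$, or $q$ is strictly above a point of the segment $[p,p']\subset\conv A$. In both cases $q\in PA$.
\end{proof}

\begin{defn}
For admissible sets we write $A\prec B$ if no point of $B\setminus PA$ lies between two points of $A\setminus B$.
\end{defn}

\begin{lem}\label{lem:sturm}
Let $A\prec B$ and let $A'$ be a truncation of $PA$. Then:
\begin{enumerate}
\item no point of $B\setminus A'$ lies between two points of $A'\setminus PB$;
\item $A'\prec PB$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $q\in B\setminus A'$ lies between $p_1,p_2\in A'\setminus PB$. The sets $A'$ and $PA$ agree on the column of $q$, so $q\in B\setminus PA$. Lemma \ref{lem:jump} gives points $p_1',p_2'\in A\setminus B$ with $q$ still between them. This contradicts $A\prec B$.

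(ii) Suppose that $q\in PB\setminus PA'$ lies between $p_1,p_2\in A'\setminus PB$. Lemma \ref{lem:jump}, applied to the pair $(B,A')$, gives a point $q'\in B\setminus A'$ which is still between $p_1$ and $p_2$. This contradicts (i).
\end{proof}

\begin{lem}\label{lem:entry}
Let $v=a/b$, $i\ge1$ and $1\le\tau\le T:=T_i(v)$. Let $A_0,\dots,A_\tau$ be admissible sets, each $A_{j+1}$ being a truncation of $PA_j$. Suppose that $ax+by$ attains its minimum on $A_\tau$ at $N_i(v)+2$ points or more. Let $q$ be a point of the face of slope $v$ of $G_{T-1}$. Then the sets $A_j$ can be translated by a common integer vector so that this minimum equals $i$, the point $q$ lies between two points of $A_\tau$, and $A_0\not\prec G_{T-\tau}$.
\end{lem}

\begin{proof}
The point $q$ is strictly below the line $ax+by=i$. Among the integer points of this line which are not in $G_T$, let $p_1$ and $p_2$ be the nearest to $q$ with strictly smaller and strictly larger abscissa. By \eqref{above}, an integer point of the line with the same abscissa as $q$ is in $G_T$. So all the integer points of the line between $p_1$ and $p_2$ are in $G_T$, and there are at most $N_i(v)$ of them.

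We can therefore translate the face of $A_\tau$ onto this line so that it contains $p_1$ and $p_2$. Now $q\in G_{T-1}\setminus A_\tau$ lies between two points of $A_\tau\setminus G_T$. Lemma \ref{lem:sturm}(i) gives $A_{\tau-1}\not\prec G_{T-1}$, and repeated use of Lemma \ref{lem:sturm}(ii) gives $A_0\not\prec G_{T-\tau}$.
\end{proof}

\begin{thm}\label{thm:monotone}
For all $v\in\Q^+$ and $1\le i\le j$ we have $N_j(v)\ge N_i(v)-1$.
\end{thm}

\begin{proof}
Suppose that $N_i\ge N_j+2$, and apply Lemma \ref{lem:entry} to the index $j$ and the sets $G_0,\dots,G_{T_i}$. We obtain a translate $A$ of $\N^2$, an integer $n\ge0$, and a point $q\in G_n\setminus PA$ between two points $p_1,p_2\in A\setminus G_n$, say with $p_2$ on the right. Since $q+\N^2\subset G_n$ and $p_2\notin G_n$, the point $q$ is strictly higher than $p_2$. It is also strictly to the right of $p_1$. Thus $q$ is interior to the quadrant $\conv A$, which contradicts $q\notin PA$.
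\end{proof}

\begin{exam}
For $v=1/1$ the sequence $N_i$ begins with $2,3,2,3,4,3,4,5,4,5$. So the loss of one unit does occur.
\end{exam}

We can now bound $k_n(v)$ in terms of the average speed of the face in the past and in the future.

\begin{prop}\label{prop:speed}
Let $1\le n_0<n_1$ and $\Delta:=h_{n_1}(v)-h_{n_0}(v)$.
\begin{enumerate}
\item For all $n\ge n_1$ we have $k_n(v)\ge\lfloor (n_1-n_0)/(\Delta+1)\rfloor$.
\item If $\Delta\ge2$, there exists $i$ with $n_0<T_i(v)\le n_1$ such that, for all $1\le n\le n_0$,
\[
k_n(v)\le\lceil N_i(v)/2\rceil\le\frac{n_1-n_0}{\Delta-1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{stay}, the $\Delta+1$ numbers $\lceil N_i/2\rceil$ with $h_{n_0}\le i\le h_{n_1}$ have sum greater than $n_1-n_0$. So one of them exceeds $(n_1-n_0)/(\Delta+1)$. For this $i$ and $n\ge n_1$, Theorem \ref{thm:monotone} gives $k_n\ge\lfloor(N_i-1)/2\rfloor=\lceil N_i/2\rceil-1$. This proves (i).

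The $\Delta-1$ numbers with $h_{n_0}<i<h_{n_1}$ have sum less than $n_1-n_0$. For the smallest of them and $n\le n_0$, Theorem \ref{thm:monotone} gives $k_n\le\lfloor(N_i+1)/2\rfloor=\lceil N_i/2\rceil$. This proves (ii).
\end{proof}

\section{The slopes of the layers and the Stern-Brocot tree}\label{sec:slopes}

Define $\kappa>0$ by $\kappa^4=512\,\zeta(3)/(27\pi^2)$. In terms of the quantities in \eqref{constants},
\begin{equation}\label{kappa}
\sqrt{r(n)}=\frac{4}{3\kappa}\,n^{1/4},\qquad c_*=\frac{3\kappa^2}{16}.
\end{equation}

\subsection{The speed of the faces}

\begin{prop}\label{prop:shape}
If $n\to\infty$ and $e^{|\sigma_n|}=o(n^{1/4})$, then $H_n(\sigma_n)\sim\kappa\, n^{3/4}$.
\end{prop}

\begin{proof}
We give a fraction $v=a/b$ the coordinates $(\rho,s):=(n^{-1/4}\rho_v,\,s_v-\sigma_n)$. Then $a=X\rho e^s$ and $b=Y\rho e^{-s}$, where $XY=\sqrt n$ and $X,Y\to\infty$. By M\"obius inversion, the proportion of coprime pairs in a box $[1,X']\times[1,Y']$ tends to $6/\pi^2$ when $X',Y'\to\infty$. Hence, on each set $\{\rho\le C,\,|s|\le S\}$,
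\begin{equation}\label{density}
n^{-1/2}\sum_v\delta_{(\rho,s)}\longrightarrow\frac{12}{\pi^2}\,\rho\,d\rho\,ds .
\end{equation}

\emph{Step 1: compactness.} By \eqref{upper} and Proposition \ref{prop:speed}(i) with $n_0=1$, there is an absolute constant $c>0$ such that $k_n(v)\ge1$ whenever $\rho_v\le cn^{1/4}$ and $n$ is large. For such $v$ we have $m_{n-1}(v)+m_n(v)\ge1$, because if $m_{n-1}(v)=0$ the face enters a new line at time $n$. Now $2H_n\ge H_{n-1}+H_n$, so \eqref{green} and \eqref{density} give $H_n(\sigma_n)\gg n^{3/4}$ for large $n$, with an absolute constant.

The functions $f_n(t,s):=n^{-3/4}H_{\lfloor tn\rfloor}(\sigma_n+s)$ are non-decreasing in $t$, and their logarithms are $1$-Lipschitz in $s$. By Helly's theorem, every subsequence has a further subsequence converging pointwise on $(0,\infty)\times\R$. The limit $f$ satisfies $f(t,s)\asymp t^{3/4}$, by \eqref{upper} and the lower bound just proved. It is enough to show that $f=\kappa t^{3/4}$.

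\emph{Step 2: concavity.} Fix $s$ and $t_0<t_1<t_2$ with $f(t_2,s)>f(t_1,s)$. For $\rho>0$ choose fractions whose coordinates tend to $(\rho,s)$. Comparing the two bounds of Proposition \ref{prop:speed} for $k_{\lfloor t_1n\rfloor}$, we find that $f(t_1,s)>f(t_0,s)$ and
\[
\frac{t_1-t_0}{f(t_1,s)-f(t_0,s)}-\rho\le\frac{t_2-t_1}{f(t_2,s)-f(t_1,s)} .
\]
Letting $\rho\to0$ we see that $f$ is concave in $t$. Hence $f$ is continuous and the convergence is locally uniform. The right derivative $f_t$ is right-continuous in $t$, and $f\asymp t^{3/4}$ implies $f_t\asymp t^{-1/4}$.

\emph{Step 3: the limit equation.} Suppose that $j/n$ stays in a compact subset of $(0,\infty)$ and that $s_v-\sigma_n$ stays bounded. Proposition \ref{prop:speed}(ii), applied to the times $j$ and $2j$, gives
\begin{equation}\label{dominate}
k_j(v)\,\rho_v\ll n^{1/4}.
\end{equation}
Next let $(t,\rho,s)$ be such that $f(\cdot,s)$ is differentiable at $t$ and $1/(\rho f_t(t,s))\notin\Z$. This holds almost everywhere. Suppose that $j/n\to t$ and that the coordinates of $v$ tend to $(\rho,s)$. Apply Proposition \ref{prop:speed} to the time intervals of length $\lfloor\delta n\rfloor$ which end and start at $j$, with $\delta$ small and fixed. We find that, for large $n$,
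\begin{equation}\label{k-limit}
k_j(v)=\Big\lfloor\frac1{\rho f_t(t,s)}\Big\rfloor .
\end{equation}

We now sum the formula \eqref{green} for $H_j(\sigma_n+s)$ over $t_0n\le j\le t_1n$, and divide by $n^{7/4}$. The fractions with $|s_v-\sigma_n-s|>S$ contribute $O(e^{-S})$, as one sees from \eqref{upper} at the points $\sigma_n+s\pm S$. For the other fractions we may replace $m_j$ by $k_j$. Indeed, by \eqref{dominate} only $O(\sqrt n)$ of them contribute, and by \eqref{m-k} each gives an error $O(n^{-7/4}\sqrt n)$. By \eqref{density}, \eqref{dominate} and \eqref{k-limit}, the remaining sum converges to the corresponding integral. Since $\int_0^\infty\lfloor R/\rho\rfloor\rho^2\,d\rho=\zeta(3)R^3/3$, letting $S\to\infty$ gives
\[
\int_{t_0}^{t_1}f(t,s)\,dt=\frac{4\zeta(3)}{\pi^2}\int_{t_0}^{t_1}\!\int_\R f_t(t,s')^{-3}\,e^{-|s-s'|}\,ds'\,dt .
\]
By right-continuity the identity holds for each $t$ without the integration in time. So $f(t,\cdot)$ has a Lipschitz derivative $f_s$, which is right-continuous in $t$, and for almost every $s$
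\begin{equation}\label{pde}
f-f_{ss}=\frac{8\zeta(3)}{\pi^2}\,f_t^{-3}.
\end{equation}

\emph{Step 4: uniqueness.} The function $\kappa t^{3/4}$ also solves \eqref{pde}. Let $u:=f-\kappa t^{3/4}$ and $w:=u-u_{ss}$. Then $|u|,|u_s|,|w|\ll t^{3/4}$, and by \eqref{pde} and the mean value theorem $wu_t\le-c'\,t\,u_t^2$ for some $c'>0$. Let $\psi(s):=e^{-\eps|s|}$ with $\eps^2=2c'$, and let $E(t):=\int(u^2+u_s^2)\,\psi\,ds$. Integrating by parts,
\[
E(t')-E(t)=\int\big(u(t')-u(t)\big)\Big[\psi\,\big(w(t)+w(t')\big)-\psi'\,\big(u_s(t)+u_s(t')\big)\Big]\,ds .
\]
Thus $E$ is locally Lipschitz, and its right derivative is
\[
2\int u_t\,(\psi w-\psi'u_s)\,ds\le2\int\big(-c'\,t\,u_t^2+\eps|u_t||u_s|\big)\psi\,ds\le\frac{E(t)}t .
\]
So $E(t)/t$ is non-increasing. It is also $O(t^{1/2})$ as $t\to0$, hence it vanishes. Therefore $u=0$.
\end{proof}

We can now identify the slopes which occur, and their mean multiplicities.

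\begin{thm}\label{thm:slopes}
For every $\eps>0$ there exists $M$ such that, if $v=a/b$ and $\max(a/b,\,b/a)\le\sqrt n/M$, then
\[
k_j(v)\le(1+\eps)\sqrt{\frac{r(n)}{\xi(v)}}\quad\text{for $1\le j\le n$},\qquad
k_j(v)\ge\bigg\lfloor(1-\eps)\sqrt{\frac{r(n)}{\xi(v)}}\,\bigg\rfloor\quad\text{for $j\ge n$}.
\]
In particular, as $\min(a,b)\to\infty$, the first $n$ for which $G_n$ has an edge of slope $a/b$ is asymptotic to $\frac{\zeta(3)}{\zeta(2)}(ab)^2$.
\end{thm}

\begin{proof}
Fix a small $\delta>0$, and consider the time intervals of length $\lfloor\delta n\rfloor$ which end and start at $n$. If $M$ is large enough, Proposition \ref{prop:shape} shows that on each of them $h_j(v)$ increases by $(1+O(\delta))\frac34\kappa\,\delta\,\rho_v\,n^{3/4}$. The two inequalities follow from Proposition \ref{prop:speed} and \eqref{kappa}.

For the last statement we apply them with $r(n)\sim(1\mp3\eps)\,ab$ and $\eps$ small. This is allowed, because $\max(a/b,b/a)=ab/\min(a,b)^2$. With the minus sign we get $k_j(v)=0$, hence $m_j(v)=0$, for all $j\le n$. With the plus sign we get $k_n(v)\ge1$, so the face was an edge when it entered its current line.
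\end{proof}

\subsection{The size of every layer}

\begin{thm}\label{thm:every}
All but $o(\sqrt n\log n)$ edges of $G_n$ have slope in $\EE_{r(n)}$, and
\[
\frac{c_*}2\le\liminf_{n\to\infty}\frac{\ver(n)}{\sqrt n\log n}\le\limsup_{n\to\infty}\frac{\ver(n)}{\sqrt n\log n}\le\frac{c_*}{\theta}.
\]
\end{thm}

\begin{proof}
Define $S$ by $e^{2S}=\sqrt{n/\log n}$, so that $S\sim\frac14\log n$. An edge with $|s_v|>S$ has $\max(a,b)>\sqrt{n/\log n}$. By \eqref{edges} there are at most $2\sqrt{n\log n}$ such edges. For an edge with $|s_v|\le S$, Theorem \ref{thm:slopes} and \eqref{m-k} give, uniformly,
\[
\xi(v)\le(1+o(1))\,r(n),\qquad m_n(v)\,\rho_v\le(2+o(1))\sqrt{r(n)} .
\]
The first inequality and \eqref{count} prove the first statement and the upper bound.

For the lower bound we integrate \eqref{green} over $[-S,S]$. The edges with $|s_v|>S$ contribute at most $H_n(S)+H_n(-S)\ll n^{3/4}$. Each of the other edges contributes at most $2m_n(v)\rho_v$. By Proposition \ref{prop:shape},
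\[
(1+o(1))\,2S\kappa\,n^{3/4}\le(4+o(1))\sqrt{r(n)}\,\ver(n)+O(n^{3/4}).
\]
By \eqref{kappa} this is the lower bound of the statement.
\end{proof}

\section{An extension of the Poincar\'e map and the size of almost every layer}\label{sec:extension}

A slope in $\EE_{r(n)}$ need not be the slope of an edge at time $n$, since its face may be a single point. To decide which faces are edges we add a phase $x\in[0,1)$ to the map $V$. For $\omega=(\alpha,\beta)\in\Omega$ let
\[
I_\omega(x):=\begin{cases}x+\beta&\text{if }0\le x<1-\beta\\ x+\beta-\alpha&\text{if }1-\beta\le x<\alpha\\ x-\alpha&\text{if }\alpha\le x<1.\end{cases}
\]
This map exchanges three intervals and reverses their order. It is induced on $[0,1)$ by the rotation by $\beta$ of a circle of length $\alpha+\beta$. So if $\alpha/\beta\notin\Q$ it is ergodic, and its orbits are equidistributed, uniformly in the initial point.

Let $R_\beta$ be the map of $[0,1)$ which reverses the order of the points in each class $(x+\beta\Z)\cap[0,1)$. It is also an interval exchange. We define
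\[
\hat V(\omega,x):=(V\omega,\,R_\beta x),\qquad \chi(\omega,x):=\begin{cases}1&\text{if }x<\beta\lfloor1/\beta\rfloor\\0&\text{otherwise.}\end{cases}
\]
The map $\hat V$ preserves $2\,d\alpha\,d\beta\,dx$, and the mean of $\chi$ is $2\int_0^1\beta^2\lfloor1/\beta\rfloor\,d\beta=\theta$.

\begin{prop}\label{prop:ergodic}
The map $\hat V$ is ergodic.
\end{prop}

\begin{proof}
Let $V\omega=(\beta,\gamma)$. The map $I_\omega$ runs upwards through each class modulo $\beta$, and sends its highest point to the lowest point of the class shifted by $-\alpha$. The map $I_{V\omega}$ runs downwards through each class, and sends its lowest point to the highest point of the class shifted by $\gamma$. Since $\gamma\equiv-\alpha$ modulo $\beta$, we have $R_\beta\circ I_\omega=I_{V\omega}\circ R_\beta$.

Let $F$ be a bounded $\hat V$-invariant function. Consider the law of the stationary process $(F(\omega,I_\omega^jx))_{j\in\Z}$, with $x$ uniform in $[0,1)$. By the last identity this law is a $V$-invariant function of $\omega$, so it is almost everywhere constant. We have thus found one ergodic system which is a factor of $I_\omega$ for almost every $\omega$.

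The lengths $(1-\beta,\,\alpha+\beta-1,\,1-\alpha)$ are uniformly distributed on the simplex. By a theorem of J. Chaika (\cite{chaika}), any given ergodic system is disjoint from Lebesgue almost every interval exchange with a given irreducible permutation. A system which is disjoint from one of its extensions is trivial. Hence $F$ is constant.
\end{proof}

The next result says that $I_\omega$ describes the motion of a vertex in time, and that $\hat V$ describes the motion along a layer.

\begin{prop}\label{prop:local}
Let $\omega=(\alpha,\beta)\in\Omega$, with $1,\alpha,\beta$ linearly independent over $\Q$. For each $n$ let $v_0=a/b\in\EE_{r(n)}$, and let $\dots<v_{-1}<v_0<v_1<\dots$ be the neighbouring elements of $\EE_{r(n)}$. Suppose that $\min(a,b)\to\infty$ and $\omega_{r(n)}(v_0)\to\omega$. Then for fixed $M,J$ and all large $n$ there exists $x\in[0,1)$ such that
\[
m_{n+j}(v_{i+1})\ge1\iff\chi\big(\hat V^i(\omega,I_\omega^jx)\big)=1\qquad\text{for }0\le i<M,\ 0\le j<J .
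\]
\end{prop}

\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. Write $v_1=a'/b'$, and take $(-b,a)$, $(-b',a')$ as the basis $e_0,e_1$ of the integer lattice. In these coordinates define $\lambda$ and $(e_i)$ as in Section \ref{sec:trees}, and set $K_i:=\lfloor1/\lambda(e_i)\rfloor\ge1$. Note that $1/\lambda(e_i)\notin\Z$.

Since $v_1/v_0\to1$, both $a'/a$ and $b'/b$ tend to $\beta/\alpha$. So a fixed primitive vector $e$ with $\lambda(e)>0$ is, for large $n$, of the form $(-d,c)$ with $c,d>0$, and
\[
\frac{c/d}{v_0}\to1,\qquad \frac{\xi(c/d)}{r(n)}\to\lambda(e)^2 .
\]
We apply this to $e_i$ and to $e_i+e_{i+1}$. It follows that, for fixed $i$ and large $n$, the vector $e_i$ corresponds to $v_i$. It also follows that the fractions strictly between $v_i$ and $v_{i+1}$ have energy at least $(1+\eps_i)\,r(n)$, for some $\eps_i>0$.

Fix also $j\in\Z$. By Theorem \ref{thm:slopes}, for large $n$ we have $k_{n+j}(v_i)=K_i$, and $G_{n+j}$ has no edge with slope strictly between $v_i$ and $v_{i+1}$. So the faces of slopes $v_i$ and $v_{i+1}$ have a common vertex $z_i(j)$. By Theorem \ref{thm:monotone} these faces skip no line from then on. As $e_i,e_{i+1}$ is a basis and the vertex is deleted, we get
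\begin{equation}\label{steps}
z_i(j+1)-z_i(j)\in\{-e_i,\ e_{i+1},\ e_{i+1}-e_i\}.
\end{equation}
Place the origin at $z_0(0)$. By \eqref{m-k} and \eqref{steps}, each $z_i(j)$ has coordinates bounded in $n$. Along a subsequence they are all eventually constant, and we obtain an array $z_i(j)\in\Z^2$ indexed by all $(i,j)\in\Z^2$. Let $Z_i:=\{z_i(j):j\in\Z\}$.

The face with end points $z_{i-1}(j)$ and $z_i(j)$ visits every lattice line parallel to $e_i$, and enters it with $N\in\{2K_i,\,2K_i+1\}$ points. During the stay, $z_{i-1}$ runs forwards through the first $\lceil N/2\rceil$ of these points, and $z_i$ runs backwards through the last $\lceil N/2\rceil$. Since $N-\lceil N/2\rceil=K_i$,
\begin{equation}\label{translate}
Z_i=Z_{i-1}+K_ie_i .
\end{equation}
So all the $Z_i$ are translates of $Z:=Z_0$. For every $i$, the set $Z$ meets each lattice line parallel to $e_i$ in $K_i$ or $K_i+1$ consecutive points.

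We claim that $Z$ is a strip. By \eqref{steps}, $Z_i$ is a monotone path in the basis $-e_i,e_{i+1}$, and it meets every row and every column. For such a path the sets $Z_i-\N e_i$ and $Z_i-\N e_{i+1}$ coincide, both being equal to $Z_i-\N e_i-\N e_{i+1}$. Hence $Z^-:=Z-\N e_i$ does not depend on $i$. Every integer vector with $\lambda>0$ is a sum of vectors $e_i$, so $Z^-$ is stable under subtraction of any such vector. As $\lambda$ is injective on $\Z^2$, the set $Z^-$ is the preimage under $\lambda$ of a half-line. The same holds for $Z^+:=Z+\N e_i$. Therefore
\[
Z=Z^-\cap Z^+=\Z^2\cap\lambda^{-1}(W)
\]
for a bounded interval $W$. Its length lies between $(K_i-1)\lambda(e_i)$ and $(K_i+2)\lambda(e_i)$ for every $i$. Since $\inf\lambda(e_i)=0$, the length is $1$.

Since $1\notin\lambda(\Z^2)$, we may take $W$ half-open. Only finitely many lattice points matter for the statement. So, moving $W$ slightly to the right if it is closed on the right, we may assume $W=[c,c+1)$. Set
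\[
x_i(j):=\lambda\big(z_i(j)-K_1e_1-\dots-K_ie_i\big)-c\in[0,1).
\]
In \eqref{steps} with $i=0$, the step is $-e_0$ or $e_1$ exactly when that step leads to a point of $Z$. Hence $x_0(j+1)=I_\omega x_0(j)$. The description of a stay gives $x_{i+1}(j)=R_{\lambda(e_{i+1})}\,x_i(j)$. It also shows that $z_{i+1}(j)=z_i(j)$ exactly when $z_i(j)$ is the $(K_{i+1}+1)$-th point of $Z_i$ on its line parallel to $e_{i+1}$, that is when $x_i(j)\ge K_{i+1}\lambda(e_{i+1})$. By \eqref{bcz}, the statement holds with $x=x_0(0)$.
\end{proof}

\begin{thm}\label{thm:almost}
We have
\[
\lim_{J\to\infty}\ \limsup_{n\to\infty}\ \frac1J\sum_{j=n}^{n+J-1}\bigg|\frac{\ver(j)}{\sqrt j\,\log j}-c_*\bigg|=0 .
\]
In particular $\ver(n)\sim c_*\sqrt n\log n$ along a set of integers of density one.
\end{thm}

\begin{proof}
Fix $M$ and $J$. For $v_0\in\EE_{r(n)}$ with successors $v_1,\dots,v_M$ let
\[
D_n(v_0):=\frac1J\sum_{j=0}^{J-1}\Big|\frac1M\,\#\{1\le i\le M: m_{n+j}(v_i)\ge1\}-\theta\Big| ,
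\]
and let $D_n:=1$ on the last $M$ elements of $\EE_{r(n)}$. Let also
\[
F_M:=\Big|\frac1M\sum_{i=0}^{M-1}\chi\circ\hat V^i-\theta\Big|,\qquad D_{M,J}(\omega):=\sup_x\frac1J\sum_{j=0}^{J-1}F_M(\omega,I^j_\omega x).
\]
Choose $v_0$ uniformly in $\EE_{r(n)}$. By Lemma \ref{lem:equid} and Skorokhod's representation theorem, these choices can be coupled so that the assumptions of Proposition \ref{prop:local} hold almost surely, with $\omega$ uniform in $\Omega$. Fatou's lemma then gives
\[
\limsup_{n\to\infty}\frac1{\#\EE_{r(n)}}\sum_{v_0}D_n(v_0)\le\int_\Omega D_{M,J} .
\]
For $0\le j<J$, Theorem \ref{thm:every} and \eqref{count} show that all but $o(\#\EE_{r(n)})$ edges of $G_{n+j}$ have slope in $\EE_{r(n)}$. By the triangle inequality,
\[
\limsup_{n\to\infty}\frac1J\sum_{j=0}^{J-1}\Big|\frac{\ver(n+j)}{\#\EE_{r(n)}}-\theta\Big|\le\int_\Omega D_{M,J} .
\]
Each $F_M(\omega,\cdot)$ is a step function. So by the uniform equidistribution of the orbits of $I_\omega$, the right-hand side tends to $\int F_M$ as $J\to\infty$. By Proposition \ref{prop:ergodic} and the mean ergodic theorem, $\int F_M\to0$ as $M\to\infty$. We conclude by \eqref{count}.
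\end{proof}

\section{Bounded regions}\label{sec:bounded}

We now compare an arbitrary convex set with a much flatter layer of the quadrant.

\begin{thm}\label{thm:bounded}
For every $\delta>0$ there exists $C$ with the following property. Let $A$ be the set of integer points of a convex subset of $[0,n]^2$, and let $\tau\ge\delta n^{4/3}$. Then every edge of $\conv P^\tau A$ has length at most $Cn^{1/3}$. In particular, if $P^\tau A$ has diameter at least $\delta n$, its convex hull has $\Theta(n^{2/3})$ vertices, with constants depending only on $\delta$.
\end{thm}

\begin{proof}
The second statement follows from the first and from Jarn\'ik's bound $O(n^{2/3})$ for the number of vertices of a convex lattice polygon in $[0,n]^2$ (\cite{jarnik}).

For the first statement we may assume that $n$ is large and, discarding the first layers, that $\tau=\lceil\delta n^{4/3}\rceil$. Consider an edge with $m+1$ integer points and primitive inner normal $(a,b)$. After a symmetry of the square and a shear, we may assume that $v:=a/b\in[1,2]$, that $b>0$, and that $A$ has diameter at most $3n$. We have to show that $mb\ll n^{1/3}$. For a set $X$ let
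\[
g_X(x):=\min\{y+vx:(x,y)\in\conv X\},\qquad \mu(X):=\min g_X .
\]

By Proposition \ref{prop:shape}, if $T/n^{4/3}\to t>0$ then the lower boundary of $n^{-1}\conv G_T$ converges to the hyperbola $xy=\kappa^2t^{3/2}/4$. By convexity the slopes converge too, locally uniformly. Hence the following hold for $t$ large, $n$ large depending on $t$, and $tn^{4/3}\le T\le2tn^{4/3}$, with constants depending only on $\delta$.
\begin{enumerate}[(a)]
\item We have $\mu(G_T)-\mu(G_{T-\tau})\asymp t^{-1/4}n$.
\item Let $W_T$ be the interval of abscissae within distance $4n$ of the face of slope $v$ of $G_{T-1}$. The function $g_{G_{T-\tau}}$ attains its minimum in $W_T$, and its slopes on $W_T$ are $O(t^{-3/4})$.
\end{enumerate}

By (b), some integer translate of $A$ lies in $G_{T-\tau}$ and has $\mu$ at most $\mu(G_{T-\tau})+O(t^{-3/4}n)$. After $\tau$ steps it lies in $G_T$. By (a), a large fixed $t$ gives a constant $\eta=\eta(\delta)>0$ such that
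\begin{equation}\label{retreat}
\mu(P^\tau A)-\mu(A)\ge\eta n .
\end{equation}

Now choose a new $t$, large in terms of $\eta$. By Propositions \ref{prop:speed}(ii) and \ref{prop:shape}, there exists $i$ such that $T:=T_i(v)\in[tn^{4/3},2tn^{4/3}]$ and $N_i(v)\ll t^{1/4}n^{1/3}/b$. It remains to show that $m\le N_i(v)$. Suppose that this is false.

Let $A_j$ be the set of integer points lying in or vertically above $\conv P^jA$. It is admissible, and $A_{j+1}\subset PA_j$. Let $p$ be a point of $A_j$ lying strictly below the lower boundary of $\conv P^{j+1}A$. Then $p\in P^jA\setminus P^{j+1}A$, so $p$ is a vertex of $\conv P^jA$ with a point of this polygon above it. Thus $p$ is a vertex of $\conv A_j$. This shows that $A_{j+1}$ is a truncation of $PA_j$.

We can then apply Lemma \ref{lem:entry}. After a translation, the abscissae of $A$ lie in $W_T$, we have $\mu(P^\tau A)=i/b\le\mu(G_T)$, and $A_0\not\prec B:=G_{T-\tau}$. By \eqref{above}, the last relation gives abscissae $x_1<x_2<x_3$ in $W_T$ with
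\[
g_A(x_1)<g_B(x_1),\qquad g_A(x_2)\ge g_B(x_2),\qquad g_A(x_3)<g_B(x_3).
\]
By (a) and \eqref{retreat}, $g_A(x_2)\ge\mu(B)\ge\mu(A)+\eta n/2$. Suppose that $g_A$ attains its minimum to the left of $x_2$. By convexity its slopes to the right of $x_2$ are at least $\eta/6$, and by (b) they exceed those of $g_B$. This contradicts the inequality at $x_3$. If the minimum is to the right of $x_2$, we contradict in the same way the inequality at $x_1$.
\end{proof}

By \cite{HL}, the $n\times n$ grid has $L\asymp n^{4/3}$ layers, and a set of integer points of diameter $D\ge1$ has $O(D^{4/3})$ layers. So Theorem \ref{thm:bounded} shows that every layer of the grid with index between $\delta L$ and $(1-\delta)L$ has $\Theta(n^{2/3})$ vertices.

\section{Relations with \cite{RRS}}\label{sec:relations}

For a positive integer $t$ let $\lambda(x,y)=x/t$. The \emph{grid parabola} of \cite{RRS} is the convex polygonal line with edges $\lfloor1/\lambda(e)\rfloor\,e$, where $e$ runs over the primitive vectors with $0<\lambda(e)\le1$. It is proved there that it reappears one unit higher after $t$ or $t+1$ steps. This construction and its analysis suggested the multiplicities in Theorem \ref{thm:slopes} and the strips in Proposition \ref{prop:local}. In \cite{RRS} this structure is imposed on the initial set. Here Theorem \ref{thm:monotone} shows that the evolution creates it.

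The constant $c_{\mathrm g}=(\pi^2/(2\zeta(3)))^{1/3}$ of \cite{RRS} satisfies $\kappa=4(3c_{\mathrm g})^{-3/4}$. So the hyperbola given by Proposition \ref{prop:shape} is the one predicted in \cite{EHN}, with this value of the constant.

In the notation of Section \ref{sec:extension}, the multiplicities $\lfloor1/\lambda(e)\rfloor$ correspond to the phase $x=1/2$. This phase is fixed by $R_\beta$ whenever $1/(2\beta)\notin\Z$, and $\chi(\omega,1/2)=1$ for all $\omega$. Hence $\hat V$ has a second invariant probability measure over $2\,d\alpha\,d\beta$, for which the mean of $\chi$ is $1$ instead of $\theta$. Layers distributed according to this measure would attain the upper bound of Theorem \ref{thm:every}. To remove the exceptional set from Theorem \ref{thm:almost} one would have to show that the quadrant has no such layers, and we do not know how to do this.

\appendix

\section{Proof of Lemma \ref{lem:equid}}\label{app:proof}

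Let $D$ be a compact rectangle in the interior of $\Omega$, with area $|D|$. Define
\[
\psi(u):=\int_0^\infty\mathbf 1_D(\alpha,\alpha u)\,2\alpha\,d\alpha .
\]
This function has bounded variation and compact support in $(0,\infty)$, and $\int\psi=2|D|$.

Take coprime $b,b'$ with $\log r\le b\le\sqrt r/\log r$ and $b'/b$ in the support of $\psi$. The Farey pairs with these denominators are $v$, $v'=v+1/(bb')$, where $v$ runs over an arithmetic progression with difference $1$. Their energies are $vb^2$ and $v'b'^2$. The number of such $v$ with $\sqrt{v/r}\,(b,b')\in D$ is
\[
\frac r{b^2}\,\psi\Big(\frac{b'}b\Big)+O(1).
\]
For large $r$ these fractions satisfy $v>1$ and $v'/v=1+o(1)$. By \eqref{superadd}, $v$ and $v'$ are consecutive in $\EE_r$, and $\omega_r(v)$ is at distance $o(1)$ from $D$.

Let $\varphi$ be Euler's function. By M\"obius inversion, the sum of $\psi(b'/b)$ over $b'$ coprime to $b$ equals $2|D|\varphi(b)$, with an error bounded by a constant times the number of divisors of $b$. The sum of $\varphi(b)/b^2$ over our range of $b$ is asymptotic to $\frac3{\pi^2}\log r$, and the errors $O(1)$ add up to $O(r)$. So we have found $(2|D|+o(1))\frac3{\pi^2}r\log r$ consecutive pairs in $(1,\infty)$.

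The map $(v,v')\mapsto(1/v',1/v)$ preserves consecutive pairs and exchanges the two coordinates of $\omega_r$. Applying the count to the reflection of $D$, we find asymptotically as many pairs in $(0,1)$. By \eqref{count}, a proportion at least $2|D|+o(1)$ of the fractions $a/b\in\EE_r$ have $\omega_r(a/b)$ at distance $o(1)$ from $D$ and $\min(a,b)\gg\log r$. Finite disjoint unions of such rectangles approximate in measure every open subset of $\Omega$, and $\Omega$ has measure $1$. Both statements of the lemma follow.

\end{document}
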